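# Quasi-ideal models and convergence Choquet-completeness: a characterization and an independence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault-Larrecq and Ng proved that every continuous Yoneda-complete quasi-metric space is sober, is convergence Choquet-complete, and has a quasi-ideal model. We determine the spaces with a quasi-ideal model, and show that their retracts are exactly the sober convergence Choquet-complete spaces. Every sober convergence Choquet-complete space of weight at most ℵ₁ has a quasi-ideal model. Consistently, a Hausdorff one of weight ℵ₂ has none. Hence, for spaces of weight at most the continuum, a question of de Brecht, Goubault-Larrecq, Jia and Lyu is independent of ZFC.

## 1. Introduction

All spaces are T₀. Dcpos carry the Scott topology. A quasi-metric space (X,d) carries the d-Scott topology, induced by the embedding x ↦ (x,0) into its poset **B**(X,d) of formal balls.

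A *quasi-ideal domain* is an algebraic dcpo in which every element below a finite element is finite. It is a *quasi-ideal model* of X if its subspace of non-finite elements is homeomorphic to X. A space is *domain-complete* if it is homeomorphic to a G_δ subset of a continuous dcpo. It is *LCS-complete*, a weaker property, if it is homeomorphic to a G_δ subset of a locally compact sober space.

In round n of the strong Choquet game, β plays a point xₙ and an open set Vₙ with xₙ ∈ Vₙ ⊆ Uₙ₋₁, where U₋₁ = X. Then α plays an open set Uₙ with xₙ ∈ Uₙ ⊆ Vₙ. We call a strategy for α *convergent* if the sets Uₙ always form a neighbourhood base at some point. If such a strategy exists, X is *convergence Choquet-complete*. A strategy is *stationary* if Uₙ depends only on (xₙ,Vₙ).

### Previous results

Goubault-Larrecq and Ng [GN, 4.1, 4.3, 8.15] proved the theorems quoted in the abstract. They asked whether their theorem on quasi-ideal models has any form of converse, and which spaces have such a model. They answered the second question for countably based spaces, where one obtains the quasi-Polish spaces.

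De Brecht, Goubault-Larrecq, Jia and Lyu [BGJL] proved

continuous Yoneda-complete ⇒ domain-complete ⇒ sober and convergence Choquet-complete.

Their Question (iii) asks whether the last implication reverses. It does for countably based spaces [dB, BGJL]. In July 2026, Xi, Shen, Ho and Zhao [XSHZ] proved that convergence Choquet-complete T₁ spaces are maximal point spaces of domains, and hence sober. They record that the question remains open even for T₁ spaces.

### New results

Theorems A and B answer both questions of [GN].

**Theorem A.** For a space X the following are equivalent.

1. X has a quasi-ideal model.
2. X is homeomorphic to the space of ideals of a transitive relation.
3. X embeds in an algebraic Yoneda-complete quasi-metric space as a closed subspace whose complement consists of isolated points.
4. X embeds as a closed subspace in a continuous Yoneda-complete quasi-metric space.
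5. X is domain-complete.

**Theorem B.** The ordinal space ω₁ has a quasi-ideal model, but its topology is not the d-Scott topology of any continuous Yoneda-complete quasi-metric.

Theorems C and D are the main results. A *monotone convergence space* is a space whose specialization order is a dcpo and whose open sets are Scott-open. Sober spaces and T₁ spaces are examples.

**Theorem C.** For a space X the following are equivalent.

1. X is sober and convergence Choquet-complete.
2. X is a convergence Choquet-complete monotone convergence space.
3. X is a retract of a space with a quasi-ideal model.

Such a space itself has a quasi-ideal model in each of the following cases:

- (a) α has a stationary convergent strategy;
- (b) X is regular;
- (c) X has weight at most ℵ₁.

**Theorem D.** There is an explicitly defined first-countable Hausdorff convergence Choquet-complete space 𝕏 of cardinality 𝔠 with the following properties.

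1. Under the continuum hypothesis (CH), 𝕏 has a quasi-ideal model.
2. Every model of ZFC + CH has a ccc forcing extension in which 𝔠 = ℵ₂ and 𝕏, as defined there, is not even LCS-complete.

So, if ZFC is consistent, it does not prove a positive answer to Question (iii), even for Hausdorff spaces. For spaces of weight at most 𝔠 the question is independent of ZFC, and ℵ₁ is the best bound in Theorem C(c) that ZFC can prove. We do not decide whether ZFC alone yields a counterexample of some larger weight.

### Facts used

We use the following results of [GN, 2.2, 2.4, 3.4, 3.7, 5.16, 5.18].

- **(F1)** (X,d) is continuous Yoneda-complete if and only if **B**(X,d) is a continuous dcpo. Algebraic Yoneda-complete spaces are continuous.
- **(F2)** For Yoneda-complete X, each set {(x,r) : r < η} is Scott-open.
- **(F3)** (x,r) is the supremum of the chain (x, r+2⁻ⁿ).
- **(F4)** A Yoneda-complete space is algebraic if, for some set S of points, the sets {(y,r) : d(x,y)+r < η}, with x ∈ S and η > 0, form a base of the Scott topology.

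We also use two standard facts [G]. A Scott-closed subset of a continuous dcpo is a continuous dcpo, and its Scott topology is the subspace topology. Sober spaces are *well-filtered*: an open set containing the intersection of a filtered family of compact saturated sets contains one of them.

## 2. Spaces of ideals and Theorem A

Let ≺ be a transitive relation on a set P. An *ideal* is a nonempty ≺-downward closed set I such that for all p,q ∈ I there is o ∈ I with p,q ≺ o. The space 𝓘(≺) of ideals has as a base the sets {I : p ∈ I}. For countable P these are the quasi-Polish spaces [BPS]. A *chain* is an infinite sequence p₀ ≺ p₁ ≺ ⋯.

A *system* on X consists of such a pair (P,≺) and a base (U_p), indexed by p ∈ P, such that:

- p ≺ q implies U_q ⊆ U_p;
- I_x = {p : x ∈ U_p} is an ideal for every x ∈ X.

The map x ↦ I_x is then an embedding of X into 𝓘(≺).

### Proof of Theorem A

**(1) ⇒ (2).** The non-finite elements of an algebraic dcpo correspond to the non-principal ideals of its poset of finite elements. These are exactly the ideals of the strict order, and the topologies agree.

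**(2) ⇒ (1).** Related constructions for countable P appear in [BKS]. Partially order Q = P×ω by

(p,m) < (q,n) if and only if p ≺ q and m < n.

Call n the *rank* of (p,n). Let Y be the algebraic dcpo of order ideals of Q.

An element of maximal rank in an order ideal is its greatest element, by directedness. So an order ideal is principal exactly when its ranks are bounded. It follows that Y is a quasi-ideal domain.

If I ∈ 𝓘(≺), then I×ω is a non-principal order ideal. Conversely, let J be non-principal, with projection I to P. Any two members of J have strict upper bounds in J of arbitrarily large rank. Hence I ∈ 𝓘(≺) and J = I×ω. This bijection matches basic open sets, so Y is a quasi-ideal model of 𝓘(≺).

**(2) ⇒ (3).** On the same Y define

ε(J) = inf{2⁻ⁿ : (p,n) ∈ J}.

Put d(J,J′) = ε(J) − ε(J′) if J ⊆ J′, and d(J,J′) = ∞ otherwise. This is a quasi-metric. The map (J,r) ↦ (J, ε(J)−r) is an order isomorphism from **B**(Y,d) onto

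C = {(J,t) ∈ Y×(−∞,1] : t ≤ ε(J)},

with the product order. The function ε is antitone and turns directed unions into infima. So C is Scott-closed in the continuous dcpo Y×(−∞,1]. By (F1), (Y,d) is continuous Yoneda-complete.

The Scott topology of C has as a base the sets

C(q,c) = {(J,t) ∈ C : q ∈ J, t > c}, for q ∈ Q and c < ε(↓q).

The set {(J,r) : d(↓q,J)+r < η} corresponds to C(q, ε(↓q)−η). By (F4), (Y,d) is algebraic.

The d-Scott topology on Y therefore has as a base the sets {J : q ∈ J, ε(J) > c}. If q has rank n and c = 2⁻ⁿ⁻¹, this set is {↓q}. So principal ideals are isolated. On the remaining, closed, set we have ε = 0, and the induced topology is that of 𝓘(≺).

**(3) ⇒ (4)** follows from (F1).

**(4) ⇒ (5).** Let X be closed in (Y,d). Write X = Y∩F with F Scott-closed in **B**(Y,d). Then F is a continuous dcpo, and X is G_δ in F by (F2).

**(5) ⇒ (2).** For sets of maximal points, compare Martin [M]. Write X = ⋂Wₙ, where D = W₀ ⊇ W₁ ⊇ ⋯ are open in a continuous dcpo D. Let P = {(a,n) : a ∈ Wₙ}. Put (a,n) ≺ (b,m) if a ≪ b and n < m. Attach to (a,n) the open set {x ∈ X : a ≪ x}. By interpolation, this is a system.

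Let I be an ideal, and let x be the supremum of its first coordinates. The second coordinates are unbounded, so x ∈ X. Clearly I ⊆ I_x. If (a,n) ∈ I_x, then a ≪ b for some (b,m) ∈ I, and we may take m > n. Hence (a,n) ∈ I. So x ↦ I_x is onto. ∎

## 3. Proof of Theorem C

Call a system *convergent* if, along every chain, the sets U_p form a neighbourhood base at some point.

**Lemma 1.** Let X be a monotone convergence space with a convergent system. For each ideal I, the family {U_p : p ∈ I} is a neighbourhood base at a unique point r(I). The map r is a continuous retraction of 𝓘(≺) onto X. If r(I) ∈ U_p always implies p ∈ I, then r is a homeomorphism.

*Proof.* Each element of I starts a chain in I, and each chain determines a point. Given chains (pₙ) and (qₙ) in I, there is a chain (oₙ) in I with pₙ,qₙ ≺ oₙ. Its point is above the other two in the specialization order.

These points therefore form a directed set. Let r(I) be its supremum. An open set V contains r(I) if and only if it contains one of these points, that is, if and only if U_p ⊆ V for some p ∈ I. This proves the first assertion and the continuity of r. Clearly r(I_x) = x. The last hypothesis says that I = I_{r(I)}. ∎

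### The equivalence

(1) ⇒ (2) is immediate.

**(2) ⇒ (3).** We use finite sets of partial plays, as in [MS, XSHZ]. Fix a convergent strategy. A *position* t is a finite play following it and ending with a move U_t of α. We include the empty position, with U_∅ = X.

Let P consist of the nonempty finite sets of positions, and put U_p = ⋂_{t∈p} U_t. Put p ≺ q if every t ∈ p has a proper extension t′ ∈ q with U_{t′} ⊆ U_p. This relation is transitive.

If x ∈ U_p∩U_q, extend each position in p∪q by β's move (x, U_p∩U_q) and α's reply. The resulting set is an upper bound of p and q in I_x. So we have a system.

Given a chain (pₙ), choose successive proper extensions tₙ ∈ pₙ with

U_{t_{n+1}} ⊆ U_{p_n} ⊆ U_{t_n}.

They form an infinite play following the strategy. Hence the system is convergent. Apply Lemma 1 and Theorem A.

**(3) ⇒ (1).** Let e: X → Y and r: Y → X be continuous with r∘e = id, where Y has a quasi-ideal model. By Theorem A and [BGJL], Y is sober and convergence Choquet-complete. Retracts of sober spaces are sober.

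When β plays (xₙ,Vₙ) in X, give the move (e(xₙ), r⁻¹(Vₙ)∩Wₙ₋₁) to a convergent strategy on Y, with W₋₁ = Y. If its reply is Wₙ, play e⁻¹(Wₙ). If the Wₙ form a base at y, then the e⁻¹(Wₙ) form a base at r(y).

### Case (a)

We use an approximation relation, as in Becher and Grigorieff [BG]. Let σ be stationary and convergent. Let P be the set of nonempty open sets, each indexing itself. Put V ≺ W if W ⊆ σ(x,V) for some x ∈ V.

This is a system. Every chain is the sequence of β's open sets in a play following σ, so the system is convergent. If x = r(I) ∈ V, then some W ∈ I is contained in σ(x,V). Thus V ≺ W and V ∈ I. Lemma 1 and Theorem A apply.

### Case (b)

We use a theorem of Galvin and Telgársky [GT], as stated in [DM, §2]. Call a set of decreasing sequences of open sets *monotone* if, with (Vₙ), it contains every decreasing (V′ₙ) such that each Vₙ includes some V′ₘ. The theorem says that if α can force the play into a monotone set, then α can do so by a stationary strategy.

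The property "for some point y, every neighbourhood of y includes a term of the sequence" is monotone, and α can force it. Let σ₀ be a stationary strategy that does so. By regularity, choose an open neighbourhood σ(x,V) of x whose closure lies in σ₀(x,V).

In a play following σ, β's moves are also legal against σ₀, so there is a point y as above. It lies in the closure of every Uₙ₊₁, hence in every Uₙ. So σ is convergent, and (a) applies.

### Case (c)

By shrinking α's moves, we may assume that a convergent strategy takes its values in a base of size at most ℵ₁. For each position t, the sets U_{t′}, with t′ a one-round extension of t, form a base of U_t. Keep one extension for each of these sets, and call the kept extensions the *children* of t.

Starting from the empty position, this gives a tree T of size at most ℵ₁. Identify T with a subset of ω₁, with root 0.

An open set V *settles* (t,w) ∈ T² if

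V ⊆ U_{t′} ⊆ U_w for some child t′ of t.

If x ∈ U_t∩U_w, then all sufficiently small neighbourhoods of x settle (t,w).

Call a countable ordinal δ > 0 *closed* if, whenever s,t,w ∈ T∩δ and U_s settles (t,w), there is a witness t′ < δ. The closed ordinals form a club. For s ∈ T, let δ(s) be the least closed ordinal greater than s, and fix a surjection e_s: ω → T∩δ(s).

Let P consist of the triples p = (s,F,n), with s ∈ T, F ⊆ T finite and n ∈ ω. Put

U_p = U_s and G(p) = F ∪ {s} ∪ {e_s(i) : i ≤ n}.

Write p ◁ (s′,F′,n′) if:

- n < n′ and U_{s′} ⊆ U_s;
- U_{s′} settles every (t,w) ∈ F² with U_s ⊆ U_t∩U_w;
- G(p)∩δ(s′) ⊆ F′.

Let ≺ be the transitive closure of ◁. Two elements of I_x have a common ◁-successor in I_x: take U_{s′} small and F′, n′ large. So we have a system.

Consider a sequence (s₀,F₀,n₀) ◁ (s₁,F₁,n₁) ◁ ⋯. Call k *low* if δ(s_k) ≤ δ(s_l) for all l ≥ k. There are infinitely many low indices. Let δ be the supremum of δ(s_k) over the low k. It is a closed ordinal, and we claim:

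(∗) Every t ∈ T∩δ belongs to F_l for all sufficiently large l.

To see this, choose a low k with t < δ(s_k), and write t = e_{s_k}(i). If i ≤ n_k, then t ∈ F_{k+1}, and t stays in every later F_l because t < δ(s_k) ≤ δ(s_l). To cover all i, we enlarge G once and for all to

G(s,F,n) = F ∪ {s} ∪ {e_v(i) : v ∈ F∪{s}, i ≤ n},

and use this G in the definition of ◁. It is still finite, so we still have a system. Now s_k ∈ F_l for every l > k, by induction. Once n_l ≥ i, the third condition gives t ∈ F_{l+1}. This proves (∗).

*The system is convergent.* It suffices to consider a ◁-sequence as above. We build a branch t₀ = 0, t₁, … of T inside δ such that each U_{t_i} includes some U_{s_k}.

Given t_i, choose a low k ≥ i with U_{s_k} ⊆ U_{t_i}. By (∗) and the second condition, U_{s_m} settles (t_i,s_k) for all large m. Take such an m that is low. Since δ is closed, t_i has a child t_{i+1} < δ with

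U_{s_m} ⊆ U_{t_{i+1}} ⊆ U_{s_k}.

The sets U_{t_i} and the sets U_{s_k} generate the same filter. The branch is a play following the strategy, so this is a neighbourhood filter.

*The retraction is a homeomorphism.* Let I be an ideal, and let p = (s,F,n) with x = r(I) ∈ U_s. Some neighbourhood O ⊆ U_s of x settles all the pairs that the second condition requires for p. Choose a ◁-sequence in I with U_{s_0} ⊆ O.

For every large low k we have n_k > n and, by (∗),

G(p)∩δ(s_k) ⊆ G(p)∩δ ⊆ F_k.

So p ◁ (s_k,F_k,n_k), and p ∈ I. Lemma 1 and Theorem A finish the proof. ∎

## 4. Proof of Theorem B

For each x < ω₁ fix a decreasing open neighbourhood base Nₙ(x) ⊆ [0,x]. Let α play Vₙ∩Nₙ(xₙ). The points xₙ are then non-increasing, hence eventually constant, so this strategy is convergent. By Theorem C, ω₁ has a quasi-ideal model.

Suppose that a continuous Yoneda-complete d induces the topology. The set W(y,r) = {z : (y,r) ≪ (z,0)} is open, and its points satisfy d(y,z) ≤ r.

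Fix x and n. By (F2), some Scott-open set 𝒰 has trace [0,x] and contains only balls of radius less than 2⁻ⁿ. Choose (yₙ(x),rₙ(x)) ∈ 𝒰 way below (x,0). By (F3), we may increase rₙ(x) slightly to make it rational. Since 𝒰 is upward closed,

yₙ(x) ≤ x = max W(yₙ(x),rₙ(x)).

So yₙ is countable-to-one. By Fodor's lemma, {x : yₙ(x) < x} is nonstationary. Hence there is a club C of limit ordinals on which yₙ(x) = x for all n. For x ∈ C we can therefore choose γₙ(x) < x such that

d(x,z) < 2⁻ⁿ whenever γₙ(x) < z ≤ x.

The rest is the classical pressing-down argument that ω₁ is not quasi-metrizable. Each γₙ is constant on a stationary set Sₙ ⊆ C. Let γ < ω₁ exceed all these constants. Choose x ∈ C above γ that is a limit point of every Sₙ. Pick xₙ ∈ Sₙ with max(γ,γₙ(x)) < xₙ < x. Then

d(x,γ) ≤ d(x,xₙ) + d(xₙ,γ) < 2¹⁻ⁿ for all n.

So d(x,γ) = 0, and every neighbourhood of x contains γ. This is false. ∎

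## 5. The space 𝕏

As in Debs's example for the Banach–Mazur game [D], α will win by remembering information that β's later moves no longer show.

Let 𝓕 be the set of functions ω×ω → ω. Write f ≤_k g if f(j,u) ≤ g(j,u) for all j ≥ k and all u. Let A_f ⊆ ω be the set of codes of the restrictions of f to the squares n×n. These sets are infinite, and any two of them have finite intersection.

Let Σ = ω×ω, and put

𝕏 = Σ^ω ⊔ Y, where Y = Σ^{<ω} × ω × 𝓕.

The *stem* of z ∈ Σ^ω is z, and the stem of (s,u,f) ∈ Y is s. Sequences are indexed from 0. For s ∈ Σ^{<ω}, let [s] be the set of points whose stem extends or equals s.

Let O(k,f) consist of:

- (i) the points whose stem has, at some index j ≥ k+2, an entry (u,y) with y > f(j,u);
- (ii) the points (s,u,g) ∈ Y with |s| ≥ k and f ≤_{|s|+2} g.

For z ∈ Σ^ω put N_m(z) = [z↾m]. For x = (s,u,f) put

N_m(x) = {x} ∪ ( O(|s|,f) ∩ ⋃{ [s⌢(u,y)] : y ∈ A_f, y ≥ m } ).

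A set is open if, with each of its points x, it includes some N_m(x).

**Lemma 2.** 𝕏 is first-countable, Hausdorff and convergence Choquet-complete.

*Proof.* Each [s] is open, so the set described in (i) is open. If (s,u,g) is as in (ii), then O(|s|,g) ⊆ O(k,f). Hence O(k,f) is open, and so is every N_m(x). Thus 𝕏 is first-countable.

Points with incomparable stems are separated by sets [s]. Distinct points of Y with the same stem have disjoint N_m for large m, because either their second coordinates differ or their sets A_f are almost disjoint. If x has finite stem s and x′ ∈ [s⌢(u′,y′)], then this set is disjoint from N_{y′+1}(x). So 𝕏 is Hausdorff.

In round n, let α play Uₙ = N_m(xₙ) ⊆ Vₙ with m ≥ n. If xₙ = (s,u,f), require also that m > g(|s|,u) for the third coordinate g of every point of Y played so far.

If xₙ is eventually constant, the Uₙ form a base at that point. If xₙ ∈ Σ^ω infinitely often, then infinitely many Uₙ are nested sets [s] with |s| → ∞. They form a base at a point of Σ^ω.

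Otherwise xₙ = (sₙ,uₙ,fₙ) for all large n, and xₙ₊₁ ≠ xₙ infinitely often. The stems sₙ then increase to some z ∈ Σ^ω. Take a large i with x_{i+1} ≠ x_i, and then n > i with xₙ₊₁ ≠ xₙ and |sₙ| ≥ |s_i|+2.

The entry z(|sₙ|) is a pair (uₙ,y) with y > f_i(|sₙ|,uₙ). So z ∈ O(|s_i|,f_i). Also z lies in the same set [s_i⌢(u_i,y′)] as x_{i+1}. Hence z ∈ U_i. This holds for infinitely many i, and so for all i. Since Uₙ ⊆ [sₙ] for large n, the Uₙ form a base at z. ∎

The space 𝕏 has cardinality 𝔠 and weight at most 𝔠. So Theorem D(1) follows from Theorem C(c).

For Theorem D(2) we isolate a combinatorial principle.

> **(H)** For every τ: ω×ω×𝓕×𝓕 → ω there are f₀,f₁,… ∈ 𝓕 and u₁,u₂,… ∈ ω such that, with n₀ = 0 and n_k = τ(n_{k−1},u_k,f_{k−1},f_k),
>
> f_{k−1} ≤_{k+2} f_k for all k ≥ 1, and n_k ≤ f₀(k,u_k) for all k ≥ 2.

**Lemma 3.** If (H) holds, 𝕏 is not LCS-complete.

*Proof.* Suppose 𝕏 = ⋂W_m, with the W_m decreasing and open in a locally compact sober space L. For x ∈ Y choose decreasing compact saturated neighbourhoods Q_m(x) of x in L with

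Q_m(x) ⊆ W_m and Q_m(x)∩𝕏 ⊆ N_m(x).

Their intersection is {x}. By well-filteredness they form a neighbourhood base at x in L. For x = (s,u,f), choose y(x,m) ∈ A_f so large that

O(|s|,f) ∩ [s⌢(u,y(x,m))] ⊆ int Q_m(x).

Let natural numbers code the triples (s,u,m) ∈ Σ^{<ω}×ω×ω, so that each triple has infinitely many codes and 0 codes (∅,0,0).

We define τ(n,u′,f,f′). Let n code (s,u,m), and put

x = (s,u,f), s′ = s⌢(u,y(x,m)), x′ = (s′,u′,f′).

If f ≤_{|s′|+2} f′, then x′ ∈ int Q_m(x). In that case choose m′ > m with Q_{m′}(x′) ⊆ Q_m(x), and let the value of τ be a code of (s′,u′,m′) that is at least y(x′,m′). Otherwise let the value be 0.

Apply (H), and put u₀ = 0. By induction, n_k codes a triple (s_k,u_k,m_k) with |s_k| = k and m_k ≥ k. With x_k = (s_k,u_k,f_k), the sets Q_{m_k}(x_k) decrease. By well-filteredness they have a common point z.

This point lies in 𝕏 and in every N₀(x_k) ⊆ [s_k]. So z ∈ Σ^ω and z(k) = (u_k, y(x_k,m_k)). For all k ≥ 2,

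y(x_k,m_k) ≤ n_k ≤ f₀(k,u_k).

Hence z ∉ O(0,f₀). This contradicts z ∈ N₀(x₀). ∎

## 6. Forcing (H)

Assume CH in the ground model. We add a layered partial order on ω₂×ω, together with functions that increase along it.

### 6.1 The forcing

A *vertex* is a pair a = (o(a),ℓ(a)) ∈ ω₂×ω. We call o(a) its *ordinal* and ℓ(a) its *level*. A *coordinate* (j,u) ∈ ω×ω *applies* to a if j ≥ ℓ(a)+2.

A *condition* p consists of:

- a finite set V_p of vertices;
- a strict partial order <_p on V_p such that a <_p b implies o(a) < o(b) and ℓ(a) < ℓ(b);
- a finite set T_p of coordinates;
- values w_p(a,i) ∈ ω, for all a ∈ V_p and all i ∈ T_p applying to a, such that w_p(a,i) ≤ w_p(b,i) whenever a <_p b and i applies to b.

A condition q *extends* p, written q ≤ p, if V_q ⊇ V_p, T_q ⊇ T_p, w_q ⊇ w_p, and <_q restricted to V_p equals <_p. Call this forcing ℙ.

For S ⊆ ω₂, a vertex or condition is *over S* if all its ordinals lie in S. The condition p↾S is obtained by deleting the vertices not over S and keeping T_p. Two conditions *agree* if their orders coincide on their common vertices and their values coincide wherever both are defined.

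**Lemma 4.** If p and q agree, they have a common extension r, their *amalgam*, with V_r = V_p∪V_q. For a ∈ V_p and b ∈ V_q, we have a ≤_r b if and only if a ≤_p v ≤_q b for some v ∈ V_p∩V_q. The same holds with p and q exchanged.

*Proof.* Let <_r be the transitive closure of the two orders. A path can pass from one order to the other only at a common vertex. Since the orders agree there, shortening paths gives the assertions about <_r.

Put T_r = T_p∪T_q. The values prescribed by p and q are monotone for <_r. Indeed, a comparison between a value of p and a value of q passes through a common vertex v. The coordinate applies to v, and both conditions give v the same value.

Define w_r(b,i) as the largest prescribed value at a pair (a,i) with a ≤_r b, or as 0 if there is none. This is monotone and extends w_p and w_q. ∎

By the Δ-system lemma, any uncountable set of conditions contains two that agree. So ℙ is ccc. Since |ℙ| = ℵ₂ and CH holds, ℙ forces 𝔠 ≤ ℵ₂.

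Any vertex and any coordinate can be added to any condition. So a generic filter gives, for every vertex a, a function f_a ∈ 𝓕: put f_a(i) = w(a,i) if i applies to a, and f_a(i) = 0 otherwise. If a <_p b, then p forces f_a ≤_{ℓ(b)+2} f_b.

Fix a name τ̇ for a function as in (H). Let Φ be the ground-model relation

Φ(p,a,b,n,u,m) if and only if p forces τ̇(n,u,f_a,f_b) = m.

### 6.2 Reflection

The first step follows the elementary submodel proof of the Erdős–Rado theorem. Let χ be a large regular cardinal. By CH there is an elementary submodel N of H(χ), of size ℵ₁ and closed under countable sequences, with Φ ∈ N and ω₁ ⊆ N. Put θ = N∩ω₂, an ordinal below ω₂.

A strictly increasing map between sets of ordinals acts on vertices and conditions by renaming their ordinals.

**Lemma 5.** For every countable S ⊆ ω₂ there is a strictly increasing π: S → θ that is the identity on S∩θ and preserves Φ on vertices and conditions over S.

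*Proof.* Enumerate S injectively by natural numbers. Under this enumeration, the order of S and the restriction of Φ become a set of hereditarily finite objects. This set belongs to N. So does the part of the enumeration with values below θ.

By elementarity, N contains an enumeration that extends this part and induces the same order and the same copy of Φ. Its range lies in θ. Let π send the first enumeration to the second. ∎

Build a continuous increasing chain (E_γ), γ < ω₁, of countable subsets of ω₂, with union E. At the same time choose maps π_γ: E_γ → θ as in Lemma 5. By bookkeeping we arrange that:

- θ ∈ E₀ and θ ⊆ E;
- the range of π_γ lies in E_{γ+1};
- for all vertices a,b over E and all n,u, every condition over E has an extension over E that decides τ̇(n,u,f_a,f_b).

**Lemma 6.** There is a countable set R ⊆ E, with θ ∈ R, that has the following property. Let k,n,u ∈ ω, and let c be a condition over R containing the vertex (θ,k). Then for uncountably many γ with R ⊆ E_γ there is a condition s over E such that, with a = (π_γ(θ),k) and b = (θ,k+1):

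1. s ≤ π_γ(c) and a <_s b;
2. s decides τ̇(n,u,f_a,f_b);
3. every ξ ∈ E_γ for which π_γ(ξ) is an ordinal of s belongs to R.

*Proof.* Take a countable elementary submodel M of H(χ) containing Φ, θ and the sequence of pairs (E_γ,π_γ). Put δ = M∩ω₁ and R = E_δ. By continuity R ⊆ M, so c ∈ M.

All ordinals of π_δ(c) are below θ. Add the vertex (θ,k+1) above (π_δ(θ),k) and its predecessors, copying the applicable values from (π_δ(θ),k). Extend the result over E to decide the required value. This gives a condition s satisfying (1) and (2) for γ = δ.

Let F be the preimage under π_δ of the set of ordinals of s. It is a finite subset of R, so F ∈ M. Consider the set of γ for which c is over E_γ and some condition over E satisfies (1) and (2) with preimage exactly F. This set belongs to M and contains δ. Since δ ∉ M, it is uncountable. Its members γ ≥ δ are as required. ∎

### 6.3 Building the sequence

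A *plan of length k* consists of a condition t over E, vertices a₀ <_t ⋯ <_t a_k of t, numbers u₁,…,u_k, and numbers n₀ = 0, n₁,…,n_k, subject to the following.

- **(P1)** ℓ(a_i) = i, a_k = (θ,k), and o(a₀) exceeds every element of R∩θ.
- **(P2)** For 1 ≤ i ≤ k, t forces n_i = τ̇(n_{i−1},u_i,f_{a_{i−1}},f_{a_i}). For i < k this is already forced by t↾θ.
- **(P3)** For 2 ≤ i ≤ k, the value w_t(a₀,(i,u_i)) is defined and is at least n_i.
- **(P4)** If a₀ ≤_t b and o(b) ≥ θ, then ℓ(b) ≥ k.

Only t↾θ is meant to lie in the generic filter. The vertices with ordinal at least θ are placeholders, to be moved below θ at the next step.

A *continuation* of this plan is a plan of length k+1 with the same a₀,…,a_{k−1}, the same u₁,…,u_k and the same n₀,…,n_k.

**Lemma 7.** Given a plan with condition t, and any p ≤ t↾θ, there is a continuation with condition t′ such that t′↾θ is compatible with p.

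*Proof.* **Step 1: choosing the next data.** The conditions p↾θ and t agree. Their amalgam q is over E. It satisfies (P4), because it extends t and has no new vertex with ordinal at least θ.

Choose u_{k+1} such that the coordinate i* = (k+1,u_{k+1}) is not in T_q. Put c = q↾R. Apply Lemma 6 to c, k, n_k and u_{k+1}, taking γ so large that q is over E_γ. We obtain a condition s. Write π = π_γ, and let n_{k+1} be the value decided by s. We may assume i* ∈ T_s, by adding this coordinate with zero values if necessary.

**Step 2: amalgamating.** By Lemma 6(3), the common vertices of π(q) and s are exactly the vertices of π(c). Since s ≤ π(c) and T_c = T_q, the conditions π(q) and s agree. Let r be their amalgam, which is over E. Put

a′_i = π(a_i) for i ≤ k, and a′_{k+1} = (θ,k+1).

These vertices increase in r, and a′_i = a_i for i < k. They satisfy (P1), because π is strictly increasing and fixes R∩θ.

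**Step 3: locating the vertices above a′₀.** Suppose b ∈ V_s and a′₀ ≤_r b. By Lemma 4 there is v ∈ V_c with

a₀ ≤_q v and π(v) ≤_s b.

Now o(v) ∈ R and o(v) ≥ o(a₀). By (P1), o(v) ≥ θ. By (P4) for q, ℓ(v) ≥ k. Thus:

(†) Every b ∈ V_s with a′₀ ≤_r b has level at least k.

If moreover o(b) ≥ θ, then b ≠ π(v), so ℓ(b) ≥ k+1. Every vertex of r with ordinal at least θ belongs to s. So r satisfies (P4) for length k+1.

**Step 4: raising one coordinate.** If k = 0, put t′ = r. If k ≥ 1, obtain t′ from r by replacing w_r(b,i*) with

max(w_r(b,i*), n_{k+1})

at every b ≥_r a′₀ to which i* applies. This preserves monotonicity.

No value of π(q) changes, because i* ∉ T_q. No value of s changes, by (†), because i* applies only to levels at most k−1. So t′ extends both π(q) and s. It satisfies (P3), and it inherits (P1) and (P4) from r.

**Step 5: the remaining requirements.** We have t′↾θ ≤ π(q) ≤ π(t), and π preserves Φ. So t′↾θ forces the equations of (P2) for i ≤ k. The equation for i = k+1 is forced by s, hence by t′. We therefore have a continuation.

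Finally, π fixes p↾θ, so t′↾θ ≤ p↾θ. Hence t′↾θ and p agree, and they are compatible by Lemma 4. ∎

### 6.4 Proof of Theorem D(2)

Let G be generic for ℙ. The condition with the single vertex (θ,0) and no coordinates gives a plan of length 0. Its restriction to θ is the empty condition, which lies in G.

By Lemma 7 and genericity, every plan with t↾θ ∈ G has a continuation with t′↾θ ∈ G. In the extension, choose an infinite sequence of successive such continuations. It determines numbers u_k and n_k, and vertices a_k, where a_k is read from any plan of length greater than k.

Put f_k = f_{a_k}. A condition in G orders a_{k−1} below a_k, so f_{k−1} ≤_{k+2} f_k. By (P2), n_k = τ(n_{k−1},u_k,f_{k−1},f_k), where τ is the value of τ̇. By (P3), n_k ≤ f₀(k,u_k) for k ≥ 2.

The name τ̇ was arbitrary, so (H) holds in the extension. By Lemma 3, 𝕏 is not LCS-complete there. By Theorems A and D(1), CH fails there, so 𝔠 = ℵ₂. ∎

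Together with Theorem C, this also shows that, consistently, a Hausdorff retract of a domain-complete space need not be LCS-complete.
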